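\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\mathbf z}
\newcommand{\ClearRow}{\mathsf{ClearRow}}
\newcommand{\Elim}{\mathsf{Eliminate}}
\newcommand{\MinPres}{\mathsf{MinPres}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title{Computing Minimal Presentations of 2-Parameter Persistent Homology\\ by Pairwise Elimination}
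\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lesnick and Wright proved that, given a complex $X\to Y\to Z$ of free bigraded $K[x,y]$-modules, one can compute a minimal presentation and the bigraded Betti numbers of its homology in cubic time and quadratic memory. We give a short, self-contained proof. Our only subroutine is Gaussian elimination of one row, with an extra rule that says when to swap two columns. Each elementary operation preserves the pivot and the grade of every null vector, and this one observation replaces the analysis of bigraded reductions. The presentation is obtained by editing the input matrices in place, without computing a basis of a kernel or solving for coordinates in it.
\end{abstract}

\section{Introduction}

\subsection{Bipersistence Modules and Their Presentations}

Fix a field $K$. A \emph{bipersistence module} is a $\Z^2$-graded $K[x,y]$-module, where $x$ and $y$ have grades $(1,0)$ and $(0,1)$. In topological data analysis, such a module records the homology of a simplicial complex filtered by two parameters \cite{CZ}. It is then given to us as $M=\ker g/\im f$, for a chain complex
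\begin{equation}\label{eq:complex}
X\xrightarrow{f}Y\xrightarrow{g}Z
\end{equation}
of finitely generated free bipersistence modules \cite{CSV}. This description is usually very redundant, so most computations with $M$ start by replacing it with a minimal presentation.

\subsection{Our Contributions}

We give a new proof of the main result of Lesnick and Wright \cite{LW}. As in their paper, a field operation or a comparison of grades takes constant time, and a field element or a grade takes constant memory. In complexity bounds, a dimension equal to $0$ is counted as $1$.

\begin{theorem}\label{thm:main}
Let $Z$, $Y$, $X$ in \eqref{eq:complex} have ranks $a$, $b$, $c$. A minimal presentation of $M=\ker g/\im f$ and all bigraded Betti numbers of $M$ can be computed in
\[O\big(ab\min(a,b)+bc\min(b,c)\big)\ \text{time}\qquad\text{and}\qquad O\big(b(a+c)\big)\ \text{memory}.\]
In particular, $O(a^3+b^3+c^3)$ time and $O(a^2+b^2+c^2)$ memory suffice.
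\end{theorem}

The last sentence is the statement in the abstract of \cite{LW}. The first pair of bounds is the cost of ordinary Gaussian elimination on $f$ and $g$. It also implies the finer bounds of \cite[Section 4]{LW}, namely $O(b(a+b)\min(a,b)+bc\min(b,c)+c^2)$ time and $O(b(a+b+c))$ memory.

\paragraph{Pairwise Elimination}
Gaussian elimination meets one obstacle in the bigraded setting: if two columns have incomparable grades, then neither may be added to the other. Our way around it is to interchange the two columns together with the \emph{first} coordinates of their grades, leaving the second coordinates where they are. The grades become comparable, and elimination can continue. This changes the free module $Y$. However, if the two columns carry the first two non-zero entries of some row, it does not change $\ker g$. We can therefore eliminate all of $g$, one row at a time, while mirroring each operation on the rows of $f$. When $g$ has become zero, $f$ has become a presentation of $M$. The same routine then minimizes the presentation.

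\paragraph{Comparison with Earlier Proofs}
The proof in \cite{LW} traverses a grid of grades in lexicographical order. At each grade it re-reduces part of a colexicographically ordered matrix, reusing a pivot array from earlier grades. One variant of this procedure finds a basis of $\ker g$, and another finds minimal generators of $\im f$. These generators are then expressed in the basis, and the resulting presentation is minimized.

The simplest earlier proof we know is that of Dey, Lavrenko, and Mukherjee \cite{DLM}, which builds on Bauer, Lenzen, and Lesnick \cite{BLL} and needs no grid. It reduces $g$ in lexicographical order to get a basis of the null space, and reduces that basis again in colexicographical order. It then shows that a basis with distinct pivots in both orders is a graded basis of $\ker g$. A third reduction expresses $f$ in this basis. Finally, generators and relations of equal grade are cancelled, and redundant relations are found from the pivot pairs of another doubly reduced kernel basis.

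In our proof, a single pass over $g$ replaces the first three of these reductions. No kernel basis is built, so no criterion for graded bases is needed, and there is no linear system to solve. The correctness of the pass is a check of three elementary operations (Proposition~\ref{prop:elim}), and the test for redundant relations follows from it at once (Corollary~\ref{cor:redundant}). The cancellation step remains, but it is one more call to the same routine. The gain is in simplicity only: \cite{DLM} runs in matrix multiplication time, a stronger bound that we do not reprove.

\subsection{Other Related Work}

Several of our ingredients are familiar. In one parameter, Zomorodian and Carlsson \cite{ZC} mirror column operations on one boundary matrix by row operations on the next, and de Silva, Morozov, and Vejdemo-Johansson \cite{dSMV} study row-by-row reduction. Comparing two vectors, possibly swapping them, and then eliminating is called \emph{pairwise pivoting} in numerical linear algebra \cite{Sor}. A version that compares time stamps rather than magnitudes is folklore in programming contests, where it is known as the \emph{prefix linear basis}. A similar exchange occurs in the reduction of \cite{LW}, when a column takes over the pivot of a later column. Kerber and Rolle \cite{KR} use these events to schedule that reduction efficiently.

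For a matrix with one row, our elimination recovers the staircase syzygies of a monomial ideal in two variables \cite[Section 3.1]{MS}. Our test for redundant relations is a form of \cite[Theorem 11]{DLM}, with a different proof. Cancelling a generator against a relation of the same grade is standard \cite{GP,LW,FKR}. For $H_0$ of a filtered graph, Luo, Morozov, and Scoccola \cite{LMS} also reach a minimal presentation by local moves on the input, namely edge contractions and deletions. What we add is the swap of one grade coordinate, viewed as an isomorphism of kernels, and the resulting proof.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:kernel} describes and analyzes the elimination, and Section~\ref{sec:pres} uses it to prove Theorem~\ref{thm:main}. Section~\ref{sec:discussion} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

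\subsection{Free Modules in Coordinates}

We write $\le$ for the coordinatewise partial order on $\Z^2$. The \emph{colexicographical order} compares second coordinates and breaks ties using first coordinates. It is a total order refining $\le$.

Let $\ell=(\ell_j)_{j\in J}$ be a family of \emph{labels} $\ell_j=(s_j,t_j)\in\Z^2$, indexed by a finite set $J$ of integers. For non-zero $v\in K^J$, define
\[
\piv(v)=\max_{v_j\neq0}j,\qquad s(v)=\max_{v_j\ne0}s_j,\qquad t(v)=\max_{v_j\ne0}t_j .
\]
We call $\piv(v)$ the \emph{pivot} of $v$ and $\gr(v)=(s(v),t(v))$ its \emph{grade}, and we set $\gr(0)=(-\infty,-\infty)$. If $t_j$ is non-decreasing in $j$, then
\begin{equation}\label{eq:grade}
\gr(v)=\big(s(v),\,t_{\piv(v)}\big).
\end{equation}

The \emph{free module} $F(\ell)$ is given by
\[F(\ell)_\z=\{v\in K^J\mid \gr(v)\le \z\},\]
with $x$ and $y$ acting by the inclusions. Its standard basis consists of the unit vectors $e_j\in F(\ell)_{\ell_j}$. Choosing an ordered homogeneous basis identifies any finitely generated free bipersistence module with some $F(\ell)$.

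A morphism of such modules is a matrix $A$ over $K$, with labeled rows and columns, in which $A(i,j)=0$ unless the label of row $i$ is $\le$ the label of column $j$. We write $\nul A$ for the ordinary null space of $A$, and $\ker A$ for the kernel of the morphism. Thus
\begin{equation}\label{eq:kernel}
(\ker A)_\z=\{v\in \nul A\mid \gr(v)\le\z\},
\end{equation}
which does not involve the row labels. A matrix is \emph{bigraded} if its column labels are in colexicographical order.

\subsection{Minimal Presentations and Betti Numbers}

For a module $F$, let $IF=xF+yF$. If $F=F(\ell)$, then
\begin{equation}\label{eq:IF}
(IF)_\z=\{v\in F_\z\mid v_j=0\text{ whenever }\ell_j=\z\}.
\end{equation}
A \emph{presentation} of $M$ is a morphism $F_1\to F_0$ of free modules with cokernel isomorphic to $M$. A \emph{resolution} is an exact sequence $\cdots\to F_2\to F_1\to F_0$ of free modules ending in a presentation. A resolution is \emph{minimal} if each map $F_{i+1}\to F_i$ takes values in $IF_i$, and a presentation is \emph{minimal} if it is the end of a minimal resolution. The \emph{Betti number} $\beta_i^M(\z)$ counts the basis elements of grade $\z$ in the term $F_i$ of a minimal resolution.

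The Betti numbers are well defined because any two minimal resolutions of a finitely generated module are isomorphic \cite[Section 1.4]{MS}. We use no other result from the literature.

\subsection{The Input}

As in \cite{LW}, the complex \eqref{eq:complex} is given by two bigraded matrices: $[g]$, of size $a\times b$, and $[f]$, of size $b\times c$. The row labels of $[f]$ are the column labels of $[g]$, and $[g][f]=0$. (Sorting an unsorted input would not affect the cubic and quadratic bounds.) We store matrices as dense arrays. When a row or column is deleted, the others keep their indices.

\section{Kernel Computation by Pairwise Elimination}\label{sec:kernel}

Let $A$ be an $m\times n$ matrix with column labels $\ell_j=(s_j,t_j)$, where $t_j$ is non-decreasing in $j$. Algorithm~\ref{alg:clear} makes one row of $A$ zero. Apart from lines 4 and 5, it is a step of ordinary Gaussian elimination. It may also be given a matrix $C$ with $AC=0$, in which case it performs the bracketed operations too.

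\begin{algorithm}[ht]
\caption{$\ClearRow(A,i)$, optionally acting on $C$}\label{alg:clear}
\small
\begin{algorithmic}[1]
\State \textbf{if} row $i$ of $A$ is zero \textbf{then return}
\State $p\gets$ the smallest $j$ with $A(i,j)\neq0$
\ForAll{$q>p$ with $A(i,q)\ne0$, in increasing order,}
  \If{$s_p>s_q$}
    \State swap columns $p$ and $q$ of $A$, and swap $s_p$ and $s_q$ \hfill [swap rows $p$ and $q$ of $C$]
  \EndIf
  \State $\lambda\gets A(i,q)/A(i,p)$
  \State $A(*,q)\gets A(*,q)-\lambda A(*,p)$ \hfill [$C(p,*)\gets C(p,*)+\lambda C(q,*)$]
\EndFor
\State delete column $p$ of $A$ \hfill [delete row $p$ of $C$]
\end{algorithmic}
\end{algorithm}

Let $\Elim(A)$ be the procedure that calls $\ClearRow(A,i)$ for $i=1,\dots,m$. Column operations keep a zero row zero, so $A$ ends up as a zero matrix. Let $J$ be the set of indices of the surviving columns, and let $\ell'=(\ell'_j)_{j\in J}$ be their final labels. The $t_j$ never move, and a swap decreases only $s_p$, whose column is about to be deleted. Hence $\ell'_j\ge\ell_j$ for all $j\in J$.

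\begin{proposition}\label{prop:elim}
Let $A$ and $C$ denote the matrices given to $\Elim$. There is a linear isomorphism $T:\nul A\to K^J$ that preserves pivots and grades, where grades in $K^J$ are taken with respect to $\ell'$. The procedure replaces each column $v$ of $C$ by $Tv$. In particular, $T$ is an isomorphism of modules $\ker A\cong F(\ell')$.
\end{proposition}

\begin{proof}
We show that each of the three operations on $A$ induces an isomorphism from the old null space to the new one, given by the bracketed operation, which preserves $\piv(v)$ and $s(v)$. By \eqref{eq:grade}, it then preserves $\gr(v)$ as well. Let $v\neq0$ be a null vector of the current matrix.

\emph{Swap (line 5).} The isomorphism exchanges $v_p$ and $v_q$. Since $s_p$ and $s_q$ are exchanged too, $s(v)$ is unchanged. The pivot is clearly unchanged if it exceeds $q$, so suppose that it does not. The first two non-zero entries of row $i$ are in columns $p$ and $q$, so this row gives
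\[A(i,p)\,v_p+A(i,q)\,v_q=0 .\]
Thus $v_p$ and $v_q$ are both zero or both non-zero, and exchanging them does not move the pivot.

\emph{Addition (line 7).} The isomorphism replaces $v_p$ by $v_p+\lambda v_q$. If $v_q=0$, nothing changes. If $v_q\ne0$, then neither $\piv(v)$ nor $s(v)$ depends on $v_p$, because $p<q$ and $s_p\le s_q$.

\emph{Deletion (line 8).} The only non-zero entry left in row $i$ is $A(i,p)$, so every null vector has $v_p=0$. The isomorphism drops this coordinate.

Let $T$ be the composite of all these isomorphisms. The final matrix is zero, so its null space is $K^J$. The last assertion follows from \eqref{eq:kernel}.
\end{proof}

Call column $j$ of $A$ \emph{redundant} if it is a linear combination of columns $k<j$ with $\ell_k\le\ell_j$. Equivalently, some null vector of $A$ has pivot $j$ and grade $\le\ell_j$.

\begin{corollary}\label{cor:redundant}
Column $j$ of $A$ is redundant if and only if $j\in J$ and $\ell'_j=\ell_j$.
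\end{corollary}

\begin{proof}
By Proposition~\ref{prop:elim}, column $j$ is redundant exactly when some vector of $K^J$ has pivot $j$ and grade $\le\ell_j$. Such a vector exists exactly when $j\in J$ and $\ell'_j\le\ell_j$, since we may then take $e_j$. The inequality $\ell'_j\ge\ell_j$ always holds.
\end{proof}

\begin{proposition}\label{prop:cost}
Let $C$ have $r$ columns, with $r=0$ if $C$ is absent. Then $\ClearRow$ takes $O(n(m+r))$ time and $\Elim$ takes $O(n(m+r)\min(m,n))$ time. Both work in place.
\end{proposition}

\begin{proof}
A call to $\ClearRow$ makes fewer than $n$ swaps and fewer than $n$ additions, each costing $O(m+r)$, and at most one deletion. A call on a non-zero row deletes a column, so $\Elim$ makes at most $\min(m,n)$ such calls. The calls on zero rows cost $O(mn)$ in total.
\end{proof}

\section{Computing a Minimal Presentation}\label{sec:pres}

\subsection{The Algorithm}

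A \emph{unit} of a presentation matrix is a non-zero entry whose row and column have the same label. Algorithm~\ref{alg:minpres} finds a presentation of $M$, removes its units, and then removes its redundant columns.

\begin{algorithm}[ht]
\caption{$\MinPres([f],[g])$}\label{alg:minpres}
\small
\begin{algorithmic}[1]
\State Run $\Elim([g])$ with $C=[f]$. Let $P$ be the final value of $C$, with row $j$ labeled $\ell'_j$.
\State While some row $i$ of $P$ contains a unit, run $\ClearRow(P,i)$ and delete row $i$.
\State Run $\Elim$ on a copy of $P$. Delete from $P$ each column whose index survives in the copy with its label unchanged. Return $P$.
\end{algorithmic}
\end{algorithm}

The following standard criterion shows that nothing else has to be removed.

\begin{lemma}\label{lem:minimal}
Let $P:F_1\to F_0$ be a bigraded matrix with no units and no redundant columns. Then $0\to\ker P\to F_1\to F_0$ is a minimal resolution of $\coker P$.
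\end{lemma}

\begin{proof}
The module $\ker P$ is free by Proposition~\ref{prop:elim}. As $P$ has no units, \eqref{eq:IF} gives $\im P\subset IF_0$. Suppose that some $v\in(\ker P)_\z$ is not in $IF_1$, so that $v_j\ne0$ for a column $j$ with $\ell_j=\z$. Let $k=\piv(v)$. Then $\ell_k\le\z$, while $k\ge j$ shows that $\ell_k$ does not precede $\z$ colexicographically. Hence $\ell_k=\z$, and $v$ shows that column $k$ is redundant, a contradiction.
\end{proof}

\begin{proposition}\label{prop:minpres}
$\MinPres$ returns a bigraded presentation of $M$ with no units and no redundant columns.
\end{proposition}

\begin{proof}
\emph{Step 1.} By Proposition~\ref{prop:elim}, $P$ is the matrix of the composite of $f:X\to\ker g$ with the isomorphism $T:\ker g\to F(\ell')$. Hence $\coker P\cong M$. The column labels of $P$ are those of $[f]$, so $P$ is bigraded.

\emph{Step 2.} Let row $i$ contain a unit and have label $\z$. Every column with a non-zero entry in this row has label $\geq\z$, and one of them has label $\z$. Since $P$ is bigraded, the first such column, $p$, has label $\z$. So $\ClearRow$ makes no swaps. It only subtracts multiples of column $p$ from columns with label $\ge\z$, which does not change $\im P$.

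After these subtractions, column $p$ is the only relation that involves the generator $e_i$. It has the same grade as $e_i$, so it can replace $e_i$ in the basis of the codomain. In the new basis, $P$ is the direct sum of an isomorphism of rank one and the matrix obtained by deleting row $i$ and column $p$. Thus each iteration preserves the cokernel and leaves $P$ bigraded. Each iteration deletes a row, so the loop ends, and then $P$ has no units.

\emph{Step 3.} By Corollary~\ref{cor:redundant}, the deleted columns are exactly the redundant ones. Each lies in the submodule generated by the columns before it. By induction on its index, it therefore lies in the submodule generated by the retained columns, so $\im P$ is unchanged. Deleting columns cannot create a unit or make another column redundant.
\end{proof}

\subsection{Betti Numbers and Computational Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
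Let $P:F_1\to F_0$ be the output of $\MinPres$. By Proposition~\ref{prop:minpres} and Lemma~\ref{lem:minimal}, $0\to\ker P\to F_1\to F_0$ is a minimal resolution of $M$. So $P$ is a minimal presentation, its row and column labels give $\beta^M_0$ and $\beta^M_1$, and $\beta_i^M=0$ for $i>2$. To find $\beta^M_2$, run $\Elim$ on a copy of $P$. By Proposition~\ref{prop:elim}, the surviving labels are the grades of a basis of $\ker P$.

By Proposition~\ref{prop:cost}, Step 1 takes $O(b(a+c)\min(a,b))$ time. From then on, $P$ has at most $b$ rows and $c$ columns. Step 2 has at most $\min(b,c)$ iterations, and each takes $O(bc)$ time, including the search for a unit. Step 3 and the computation of $\beta^M_2$ each take $O(bc\min(b,c))$ time. The mixed term $bc\min(a,b)$ is at most $ab\min(a,b)$ if $c\le a$, and at most $bc\min(b,c)$ otherwise. This gives the time bound. We store only the two input matrices and one copy of $P$, which gives the memory bound.
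\end{proof}

\begin{remark}[Kernel Bases and Resolutions]
A basis of $\ker A$ is not needed above, but it is easy to obtain. Repeat the column operations of $\Elim(A)$ on an $n\times n$ identity matrix. Its surviving columns are then the vectors $T^{-1}e_j$, which form a basis of $\ker A$. This takes $O(n(m+n)\min(m,n))$ time and $O(mn+n^2)$ memory, as does the kernel algorithm of \cite{LW}. Taking $A=P$ yields the remaining map of the minimal resolution, still in cubic time and quadratic memory.
\end{remark}

\begin{example}
Let $[g]=(1\ 1\ 1)$, with column labels $(2,0),(1,1),(0,2)$. Clearing this row takes two swaps and leaves the labels $(2,1),(1,2)$. The isomorphism is $T(v_1,v_2,v_3)=(v_1,v_1+v_2)$. Let $[f]$ be the matrix below, with column labels $(3,1),(1,2),(2,2),(3,2)$. Steps 1 and 2 give
\[
[f]=\begin{pmatrix}1&0&1&1\\-1&1&0&-1\\0&-1&-1&0\end{pmatrix}
\ \longmapsto\
\begin{pmatrix}1&0&1&1\\0&1&1&0\end{pmatrix}
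\ \longmapsto\
\begin{pmatrix}1&1&1\end{pmatrix},
\]
where the unit has label $(1,2)$. The last matrix has column labels $(3,1),(2,2),(3,2)$. In Step 3, only its last column survives with its label unchanged, so that column is deleted. Thus $M$ has one generator at $(2,1)$ and relations at $(3,1)$ and $(2,2)$. A final elimination finds one second syzygy, at $(3,2)$.
\end{example}

\section{Discussion}\label{sec:discussion}

The restriction to two parameters enters through \eqref{eq:grade}. The order of the columns accounts for one coordinate of the grade, so a single comparison settles the other. With three parameters, a swap would have to order two coordinates at once. No such rule can exist in general, since kernels of maps between free modules need not be free in that setting.

Our aim has been a short proof of the worst-case bounds, and we have not implemented the algorithm. It needs access to both rows and columns, whereas the implementations in \cite{LW,KR,BLL,DLM} rely on sparse column operations. It would be interesting to know whether avoiding the kernel basis is also an advantage on large sparse inputs.

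\end{document}
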